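# Approximate Product Constructions for Temporal Inference with Nondeterministic Requirements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal inference asks for the probability that the trace of a probabilistic system meets a requirement. For a finite Markov chain and a nondeterministic finite automaton (NFA), the standard method determinises the automaton, and Watanabe, Junges, Rot and Hasuo conjectured that no product construction avoids this. Exact inference is PSPACE-hard. Approximate inference, however, is known to be efficient when traces have polynomial length. We study approximation for traces of unbounded length and prove two theorems.

First, we give a randomised product construction of polynomial size. It yields a fully polynomial randomised approximation scheme (FPRAS) for every Markov chain and every flat NFA or flat Büchi automaton, although exact inference remains PSPACE-hard in this case. The same theorem contains the FPRAS for #NFA as a special case. Second, for arbitrary NFAs, approximation within any constant additive error below 1/2 is #P-hard, even if the system is a fair coin. Under the strong exponential time hypothesis, no approximation method is exponentially faster than determinisation.

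## 1 Introduction

A probabilistic program that emits events defines a distribution over traces. Many verification questions ask how much of this distribution lies in a given regular language. The usual answer is a *product construction*: run the program together with an automaton for the language, and compute a reachability probability in the resulting Markov chain. Watanabe et al. [26] explain many such constructions uniformly, as distributive laws between coalgebras.

**Nondeterministic requirements.** Requirements are often written as regular expressions or NFAs, and determinising them has exponential cost. Watanabe et al. conjectured that a product Markov chain cannot be obtained without this step [26, Remark 4.4]. Kori and Watanabe [11] confirmed this for distributive laws that satisfy the correctness criterion of [26]. Moreover, computing the probability exactly is PSPACE-complete [4].

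**From exact to approximate inference.** Neither result excludes approximation. The hardness proof separates probability 1 from a probability that can be doubly exponentially close to 1. For traces of polynomial length, approximation does remove the obstacle: this is the FPRAS for #NFA of Arenas et al. [1]. Markov chains have loops, however, and their typical traces can be exponentially long in the size of the chain. Both simulation and the known schemes for #NFA then take exponential time.

**Pruned products.** We construct a product that keeps the states of the system and labels its transitions by relations on the states of the NFA. We square this product repeatedly, and prune it at random after each squaring. A polynomial number of relations then suffices to represent exponentially long traces. We prove this under a structural condition, *thinness*, which holds in particular if the chain is acyclic or the NFA is flat.

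**A no-go theorem for approximation.** Some condition is necessary. We show that an NFA with nested loops can amplify an exponentially small difference in probability to a difference close to 1. Consequently, unless the polynomial hierarchy collapses, there is no efficient approximate product for arbitrary NFAs, coalgebraic or otherwise.

| System | Requirement | Approximate inference | Section |
|---|---|---|---|
| Acyclic chain | Any NFA | FPRAS (known [1, 21]) | §4 |
| Any chain | Flat NFA | FPRAS | §4 |
| Chain that never terminates | Flat Büchi automaton | FPRAS | §5 |
| Almost-surely terminating chain | Any NFA | #P-hard | §6 |
| Fair coin | Any NFA for bad prefixes | #P-hard | §6 |

**Contributions.** We contribute

- the pruned product and its correctness for thin pairs (Theorem 4.5);
- approximation schemes for safety, Büchi and conditional queries (Corollary 5.1); and
- a gap amplification theorem for NFAs, with the resulting lower bounds (Theorems 6.3–6.5).

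We begin with an overview, and discuss related work in §7. All proofs are in Appendix A.

**Notation.** We write $[N]=\{1,\dots,N\}$, $\mathcal D(Y)$ for the set of distributions on a finite set $Y$, and $\mathbf 1_y$ for the point distribution at $y$. Relations are composed from left to right. SCC stands for strongly connected component. Rational numbers are written in binary.

## 2 Overview

### 2.1 Long Traces and Nondeterminism

Consider a finite-state controller that opens and closes $k$ valves, and suffers a fault with probability $10^{-12}$ per step. We ask for the probability that a fault occurs while some valve is open. Over the alphabet $A$ of events, the bad traces are
$$\bigcup_{i\in[k]} A^*\;\mathsf{open}_i\;(A\setminus\{\mathsf{close}_i\})^*\;\mathsf{fault}\;A^*.$$
An NFA with $k+2$ states guesses the valve. A deterministic automaton must remember the set of open valves, so it needs at least $2^k$ states. A method that unrolls the controller must handle about $10^{12}$ steps.

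> Can we approximate such a probability without determinising the requirement and without unrolling the system?

### 2.2 Squaring and Pruning

A block of events matters to the NFA only through the relation that it induces on states. Squaring the distribution of this relation doubles the block length, but may also square the size of its support. We therefore have to discard relations.

Resampling them by probability does not work, because a relation of probability $10^{-12}$ matters after $10^{12}$ blocks. There is also a risk that errors double at every squaring. We instead merge two relations only if each of their features, namely the presence or absence of a pair of states, is shared by many other relations. The effect of a merge on the final answer then has a bound that depends only *logarithmically* on the trace length.

### 2.3 Amplification by Nested Loops

For arbitrary NFAs, errors really can grow exponentially. Let a system run a subroutine a geometrically distributed number of times. With a constant number of extra states, an NFA can check that *all* runs are accepted. It can also check that *one of the first two* runs is accepted. For this it needs no second copy of the automaton for the subroutine, because one of its computations simply waits for the second run. Alternating these two checks creates an unstable fixed point, and hence a sharp threshold.

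## 3 Approximate Inference

**Definition 3.1 (system).** A *chain* $c=(X,x_0,P)$ over a finite alphabet $A$ has a finite set $X$ of states, an initial state $x_0\in X$, and for each $x\in X$ a rational distribution $P(x,\cdot,\cdot)$ on $A\times X^\star$. Here $X^\star=X\uplus\{\star\}$. In state $x$, the chain emits $a$ and moves to $y$ with probability $P(x,a,y)$. It terminates when it reaches $\star$. The emitted word is its *trace*.

The state-labelled chains of [26] are a special case. Conversely, taking transitions as states makes a chain state-labelled, at the cost of one dummy initial letter.

**Definition 3.2 (requirement, queries).** A *requirement* is an NFA $d=(Q,\Delta,I,F)$ over $A$, with $n=|Q|$ states and language $L(d)$.

- $\Pr(c,d)$ is the probability that $c$ terminates with a trace in $L(d)$.
- $\Pr^{\mathrm{pre}}(c,d)$ is the probability that the finite or infinite trace of $c$ has a prefix in $L(d)$.

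The second query is the probability of violating the safety property whose bad prefixes are given by $d$.

An *FPRAS* for a quantity $f$ is a randomised algorithm that, given an instance and $\varepsilon\in(0,1)$, returns a number in $[(1-\varepsilon)f,(1+\varepsilon)f]$ with probability at least $3/4$. Its running time is polynomial in the size of the instance and in $1/\varepsilon$.

**Definition 3.3 (thin pair).** The graph $G$ of $(c,d)$ has vertex set $X^\star\times Q$. It has an edge $(x,p)\to(y,q)$ whenever $P(x,a,y)>0$ and $(p,a,q)\in\Delta$ for some $a$. It also has a loop at each $(\star,q)$.

The pair $(c,d)$ is *thin* if the following holds. Whenever two paths of equal length start at the same vertex, stay in its SCC, and end in $(y,q)$ and $(y,q')$ respectively, then $q=q'$.

**Example 3.4 (thin pairs).**

1. If $c$ is acyclic, every SCC of $G$ is a single vertex, so $(c,d)$ is thin for every $d$. The problem #NFA is the case where $c$ emits a prescribed number of uniform letters.
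2. An automaton is *flat* if each state has at most one successor state in its own SCC. The transition to that successor may carry any set of letters. If $d$ is flat, then $(c,d)$ is thin for every $c$. Flat automata include the *partially ordered* ones, whose only cycles are self-loops, such as the NFA in §2.1.
3. Suppose that within each SCC of $d$, the letter of a transition determines its target. Then $(c,d)$ is thin once the states of $c$ record the last letter emitted. This covers regular expressions in which no letter occurs twice under the same star.

Thinness does not make exact inference easy. Universality of partially ordered NFAs over two letters is PSPACE-complete [12]. Taking a chain that gives positive probability to every nonempty word shows that deciding $\Pr(c,d)=1$ is PSPACE-hard for flat $d$.

Let $V=|X^\star|\,n$, and let $\rho=p_{\min}^V$, where $p_{\min}$ is the least positive transition probability of $c$.

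**Lemma 3.5.** Each of $\Pr(c,d)$ and $\Pr^{\mathrm{pre}}(c,d)$ is either $0$ or at least $\rho$, and one can decide which in polynomial time. Let $\tau$ be either the termination time or the length of the shortest prefix of the trace in $L(d)$. Then $\mathbb P[jV<\tau<\infty]\le(1-\rho)^j$ for every integer $j\ge0$.

## 4 Product Constructions for Approximate Inference

### 4.1 Relational Products

Let $\mathrm{Rel}$ be the set of subsets of $Q\times Q$.

**Definition 4.1 (relational product).** A *relational product* is a coalgebra
$$\kappa\colon X^\star\to\mathcal D(X^\star\times\mathrm{Rel}),$$
stored as a list of its nonzero weights. Running it for $N$ steps from $x_0$ produces states $x_1,\dots,x_N$ and relations $Z_1,\dots,Z_N$. Its *value* is
$$\mathrm{val}_N(\kappa)=\mathbb P\big[x_N=\star\text{ and }Z_1\cdots Z_N\text{ meets }I\times F\big].$$
It has *span* $\ell$ if, whenever $\kappa(x)(y,R)>0$ and $(p,q)\in R$, the graph $G$ has a path of length exactly $\ell$ from $(x,p)$ to $(y,q)$.

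We write $\nu_{xy}$ for the distribution of the relation on a step from $x$, conditioned on its target being $y$. Given $x_0,\dots,x_N$, the relations $Z_i$ are independent with distributions $\nu_{x_{i-1}x_i}$.

The *initial product* $\kappa_0$ is $c$ with each letter $a$ replaced by $\{(p,q):(p,a,q)\in\Delta\}$, together with $\kappa_0(\star)=\mathbf 1_{(\star,\mathrm{id})}$. It has span 1. Its value $\mathrm{val}_N(\kappa_0)$ is the probability that $c$ terminates within $N$ steps with a trace in $L(d)$.

The *square* $\kappa^2$ takes two steps of $\kappa$ and composes the two relations. Squaring doubles the span, and $\mathrm{val}_N(\kappa^2)=\mathrm{val}_{2N}(\kappa)$.

### 4.2 Pruning

Fix $\varepsilon$. Let $M$ be the least integer that is at least the input size, $V$, $\log_2(1/\rho)$, $1/\varepsilon$ and a sufficiently large absolute constant. Set
$$B=10M,\qquad K=M^{19},\qquad \eta=2^{-5M}.$$
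To *round* a product is to round each weight down to a multiple of $2^{-B}$, and to give the mass lost by each $\kappa(x)$ to $(\star,\emptyset)$.

**Definition 4.2 (balanced set).** For $C\subseteq\mathrm{Rel}$ and $e\in Q\times Q$, let $C_e=\{R\in C:e\in R\}$. The set $C$ is *$\mu$-balanced* for a distribution $\nu$ if $\nu(C)\ge1/2$ and each of the $2n^2$ sets $C_e$ and $C\setminus C_e$ is either empty or has $\nu$-mass at least $\mu$.

**Definition 4.3 (merge).** Let all weights of $\kappa$ be multiples of $2^{-B}$, and let $\nu=\nu_{xy}$ have support of size $s>K$. A *merge at $(x,y)$* consists of three steps.

1. Divide the support into $B+1$ classes, according to the interval $[2^{-j},2^{-j+1})$ that contains $\kappa(x)(y,R)$. Take a largest class. Let $h$ be its size and $w$ the least $\nu$-probability in it. Put $\mu=wh/(4n^2)$.
2. Start with $C=\operatorname{supp}\nu$. While some $C_e$ or $C\setminus C_e$ is nonempty and has $\nu$-mass less than $\mu$, remove it from $C$.
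3. Choose two members $S\ne T$ of the class that remain in $C$. With probability $\nu(S)/(\nu(S)+\nu(T))$, move all the weight of $(y,T)$ in $\kappa(x)$ to $(y,S)$. Otherwise move all the weight of $(y,S)$ to $(y,T)$.

We show in §A.4 that $S$ and $T$ exist. A merge reduces the support of $\nu_{xy}$ by one and keeps all weights multiples of $2^{-B}$. Rounding and merging preserve the span.

**Definition 4.4 (pruned product).** Start with $\kappa=\kappa_0$, and repeat the following $4M$ times: square $\kappa$, round it, and merge at each $(x,y)$ until $\nu_{xy}$ has support of size at most $K$. The result $\widehat\kappa$ is the *pruned product* of $c$ and $d$.

### 4.3 Correctness of Pruned Products

Our first main theorem states that the answer can be read off from a single step of $\widehat\kappa$.

**Theorem 4.5 (approximate correctness).** The pruned product can be computed in time polynomial in the input size and $1/\varepsilon$. If $(c,d)$ is thin, then with probability at least $3/4$,
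$$|\mathrm{val}_1(\widehat\kappa)-\Pr(c,d)|\le\varepsilon\Pr(c,d).$$
Hence $\Pr(c,d)$ has an FPRAS on thin pairs, and in particular for arbitrary chains and flat NFAs.

The proof rests on three lemmas. A *term* is a sequence $\pi\in(Q\times Q)^N$. It *holds* if $\pi_i\in Z_i$ for all $i$. Thinness is used only in the first lemma.

**Lemma 4.6 (few terms).** Let $(c,d)$ be thin, and fix $\ell$ and $x_0,\dots,x_N$. There is a set of at most $((N+1)n)^V$ terms with the following property. In every product of span $\ell$, a run through these states counts towards $\mathrm{val}_N$ if and only if one of the terms holds.

The second lemma is the core of the argument. Its bounds do not involve $N$.

**Lemma 4.7 (smoothness).** Let $Z_1,\dots,Z_N$ be independent random relations, and let $J\subseteq[N]$ be a set of positions at which the distribution is $\nu$. Define the *hazard* of a term $\pi$ as
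$$\sum_{i\in J}\nu\{R:\pi_i\notin R\}.$$
Let $\Pi$ be a set of terms of hazard at most $W$, let $C$ be $\mu$-balanced for $\nu$, and let $S,T\in C$. Let the polynomial $H(u)$ be the probability that some term of $\Pi$ holds when the distribution at the positions in $J$ is changed to $\nu_u=\nu+u(\mathbf 1_S-\mathbf 1_T)$. Then, for $\lambda=4W/\mu$,
$$|H'(0)|\le\lambda H(0),\qquad |H''(0)|\le10\lambda^2H(0).$$

A merge moves weight with mean zero, so its first-order effect cancels in expectation.

**Lemma 4.8 (one merge).** Let $(c,d)$ be thin, let $\kappa$ have a span, and let $N\le2^{4M}$. Let $f$ and $\tilde f$ be the values $\mathrm{val}_N$ before and after a merge in a support of size $s>K$. Then, for $\delta=M^6/s$,
$$|\mathbb E\tilde f-f|\le15\delta^2f+\eta,\qquad \mathbb E\tilde f^{\,2}\le(1+48\delta^2)f^2+4\eta. \tag{1}$$

Since $\sum_{s>K}s^{-2}\le1/K$, these errors remain small when summed over all merges.

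## 5 Case Study: Infinite Traces and Conditioning

The pruned product also answers the safety and conditional queries considered in [26], as well as a class of $\omega$-regular queries.

**Corollary 5.1.** Each of the following quantities has an FPRAS.

1. $\Pr^{\mathrm{pre}}(c,d)$, for a thin pair $(c,d)$.
2. The probability that the trace of a chain that never terminates is accepted by a flat nondeterministic Büchi automaton.
3. The probability that a chain terminates with a trace in $L_1$, conditioned on terminating with a trace in $L_2$. Here each $L_i$ is given as the intersection of a flat NFA and an arbitrary DFA, and the condition has positive probability.

Item 2 includes very weak Büchi automata. Their languages are exactly the complements of the properties expressible in both LTL and ACTL [13].

## 6 Hardness of Approximate Inference for Arbitrary NFAs

### 6.1 Gap Amplification

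In this subsection, chains terminate almost surely. The *odds* of a pair $(c,d)$ are $r=(1-\Pr(c,d))/\Pr(c,d)$.

For rational $\sigma\in(0,1)$, the chain $\mathrm{Loop}_\sigma(c)$ redirects the terminating transitions of $c$ to a new state. With probability $\sigma$, this state emits a fresh letter $\mathsf{stop}$ and terminates. Otherwise it emits a fresh letter $\mathsf{more}$ and returns to $x_0$. The trace is
$$w_1\,\mathsf{more}\,w_2\cdots\mathsf{more}\,w_j\,\mathsf{stop},$$
where the $w_i$ are independent traces of $c$, and there are $j$ rounds with probability $\sigma(1-\sigma)^{j-1}$.

**Definition 6.1 (two operations on pairs).** In both operations, a new state $q_{\mathrm{acc}}$ becomes the only accepting state. The sets $I$ and $F$ are those of $d$.

- $\mathrm{All}_\sigma(c,d)$ has the chain $\mathrm{Loop}_\sigma(c)$. Its NFA extends $d$ by $\mathsf{more}$-transitions from every state of $F$ to every state of $I$, and by $\mathsf{stop}$-transitions from $F$ to $q_{\mathrm{acc}}$.
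- $\mathrm{Two}(c,d)$ has the chain $\mathrm{Loop}_{1/2}(c)$. Its NFA extends $d$ by an additional initial state. This state loops on all old letters, moves to every state of $I$ on $\mathsf{more}$, and moves to $q_{\mathrm{acc}}$ on $\mathsf{stop}$. Both fresh letters lead from $F$ to $q_{\mathrm{acc}}$, which loops on all letters.

**Lemma 6.2.** If $(c,d)$ has finite odds $r$, then $\mathrm{All}_\sigma(c,d)$ has odds $r/\sigma$, and $\mathrm{Two}(c,d)$ has odds $r^2/(r^2+4r+2)$.

Applying $\mathrm{Two}$ and then $\mathrm{All}_{1/7}$ therefore adds three states to the NFA and maps the odds to
$$\varphi(r)=\frac{7r^2}{r^2+4r+2}.$$
The point $r=1$ is a repelling fixed point of $\varphi$.

**Theorem 6.3 (gap amplification).** Given $(c,d)$, a rational $\theta\in(0,1)$ and $k\ge1$ in unary, one can compute in polynomial time a pair $(c',d')$, where $d'$ has $n+O(k)$ states, such that
$$\Pr(c,d)\ge\theta+2^{-k}\ \Longrightarrow\ \Pr(c',d')\ge1-2^{-k},$$
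$$\Pr(c,d)\le\theta-2^{-k}\ \Longrightarrow\ \Pr(c',d')\le2^{-k}.$$

### 6.2 No-Go Theorems

Let $\mathsf{coin}$ be the one-state chain that emits fair bits forever. The following is our second main theorem.

**Theorem 6.4 (inapproximability).** Fix $\alpha\in(0,1/2)$. The following problems are PP-hard under polynomial-time many-one reductions.

1. Given an almost-surely terminating chain $c$ and an NFA $d$, distinguish $\Pr(c,d)\ge1-\alpha$ from $\Pr(c,d)\le\alpha$.
2. Given an NFA $d$ over $\{0,1\}$, distinguish $\Pr^{\mathrm{pre}}(\mathsf{coin},d)\ge1-\alpha$ from $\Pr^{\mathrm{pre}}(\mathsf{coin},d)\le\alpha$.

Hence approximating either quantity within a constant additive error below $1/2$ is #P-hard under Turing reductions. If a randomised polynomial-time algorithm with an oracle in the polynomial hierarchy achieves such an error, then the hierarchy collapses.

Unless the hierarchy collapses, this excludes every polynomial-time construction of an approximately correct product Markov chain or linear system. It also excludes *product programs* given as Boolean circuits with fair coins and conditioning, since their output probabilities can be approximated with an NP oracle [20].

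A single application of $\mathrm{All}$ to a thin pair already forces the cost of the subset construction.

**Theorem 6.5.** Assume the strong exponential time hypothesis for randomised algorithms. For no $\gamma>0$ can a randomised algorithm distinguish $\Pr(c,d)=1$ from $\Pr(c,d)\le1/2$ in time $2^{(1-\gamma)n}$ times a polynomial in the input size.

## 7 Related Work

**Exact products.** The automata-theoretic approach to probabilistic verification, and its PSPACE bounds, go back to Vardi [24] and to Courcoubetis and Yannakakis [6]. Češka et al. [4] treat finite traces. Unambiguous automata admit exact products of polynomial size [2], whereas flat automata can have unbounded ambiguity. The no-go theorem of Kori and Watanabe [11] is unconditional and concerns exact products given by distributive laws. Theorem 6.4 is a hardness result, and applies to all algorithms and to approximation.

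**Approximate counting.** The FPRAS for #NFA [1] has been made faster and simpler [14, 25], and extended to hidden Markov models [21]. These schemes process one position or interval of the word at a time, so their cost is polynomial in the trace length. To our knowledge, Theorem 4.5 is the first such scheme that handles exponentially long traces. Hardness of approximation has been shown for nested weighted automata [5] and for the total variation distance of chains [10], using exponentially small errors. In Theorem 6.4 the error is constant.

**Techniques.** Alternating squaring with sparsification is familiar from graph algorithms [16, 18], where the guarantee is spectral. The coin toss in a merge is a step of pivotal sampling [8]. Balanced sets play a role similar to the strong components of Benczúr and Karger [3]. Charging an outcome to its first satisfied term is the idea behind the Karp–Luby estimator [9]. The proof of Lemma 4.7 adapts Razborov's encoding proof of Håstad's switching lemma [17] to relation-valued variables. Amplification at an unstable fixed point is due to Moore and Shannon [15] and Valiant [23]. What is new in §6 is that an NFA realises each level of amplification with a constant number of additional states.

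## 8 Conclusion and Future Work

For thin pairs, approximation removes the need for determinisation, regardless of the length of the traces. For arbitrary NFAs, even the coarsest approximation is as hard as exact model counting.

**Future work.** The two theorems do not form a dichotomy. In particular, we do not know whether there is an FPRAS for unions of arbitrarily many DFAs. The general approximation problem is #P-hard and solvable in polynomial space, and we have not closed this gap. Finally, the polynomial in Theorem 4.5 has high degree, and we have not tried to lower it.

## Appendix A. Omitted Proofs

### A.1 Proof of Lemma 3.5

$\Pr(c,d)$ is positive exactly when $G$ has a path from $\{x_0\}\times I$ to $\{\star\}\times F$. For $\Pr^{\mathrm{pre}}(c,d)$, the target is $X^\star\times F$. A shortest such path has fewer than $V$ edges, and the chain takes the corresponding transitions with probability at least $\rho$.

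Let $E_j$ be the event that $\tau>jV$ and that $\tau<\infty$ still has positive probability given the first $jV$ steps. Then $E_{j+1}\subseteq E_j$. On $E_j$, a shortest-path argument gives a continuation of at most $V$ steps that forces $\tau\le(j+1)V$. Hence $\mathbb P[E_{j+1}]\le(1-\rho)\mathbb P[E_j]$, and the bound follows. ∎

### A.2 Proof of Lemma 4.6

If $x_N\ne\star$, take no terms. Otherwise, consider the sequences $q_0,\dots,q_N$ with $q_0\in I$ and $q_N\in F$ such that $G$ has a path of length $\ell$ from $(x_{i-1},q_{i-1})$ to $(x_i,q_i)$ for every $i$. Each such sequence gives a term, with $\pi_i=(q_{i-1},q_i)$. By the definition of span, $Z_1\cdots Z_N$ meets $I\times F$ exactly when one of these terms holds.

Suppose that $(x_{i-1},q_{i-1})$ and $(x_i,q_i)$ lie in the same SCC. The path between them stays in that SCC, so by thinness $q_{i-1}$ determines $q_i$. The SCC changes at most $V-1$ times. The sequence is therefore determined by the set of pairs $(i,q_i)$ for which $i=0$ or the SCC changes at step $i$. This is a nonempty subset of $\{0,\dots,N\}\times Q$ with at most $V$ elements, and there are at most $((N+1)n)^V$ such subsets. ∎

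### A.3 Proof of Lemma 4.7

For $z\in\mathrm{Rel}^N$, let $g(z)=1$ if some term of $\Pi$ holds at $z$, and let $g(z)=0$ otherwise. Order $\Pi$ arbitrarily. When $g(z)=1$, let $\mathrm{first}(z)$ be the first term that holds. Write $z^{i\leftarrow R}$ for $z$ with its $i$th entry replaced by $R$, and put
$$\partial_ig(z)=g(z^{i\leftarrow S})-g(z^{i\leftarrow T}).$$
The expectation of $g(Z)$ is linear in the distribution of each $Z_i$. Hence, with indices ranging over $J$ and the second sum taken over ordered pairs,
$$H'(0)=\sum_i\mathbb E\,\partial_ig(Z),\qquad H''(0)=\sum_{i\ne j}\mathbb E\,\partial_i\partial_jg(Z). \tag{2}$$

Call $e\in Q\times Q$ *active* if both $C_e$ and $C\setminus C_e$ are nonempty. Both sets then have mass at least $\mu$, and one of them has mass at least $1/4$. The product of their masses is thus at least $\mu/4$, and so
$$\frac1{\nu(C_e)}\le\frac4\mu\,\nu(C\setminus C_e)\le\frac4\mu\,\nu\{R:e\notin R\}.$$
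For $i\in J$, put $b_i(z)=1/\nu(C_e)$ if $g(z)=1$ and $e=\mathrm{first}(z)_i$ is active. Otherwise put $b_i(z)=0$. The bound on hazards gives, for every $z$,
$$\sum_{i\in J}b_i(z)\le\lambda g(z). \tag{3}$$

**Claim 1.** Fix all entries except the $i$th. If $\partial_ig\ne0$, then
$$\sum_{R\in C}\nu(R)\,b_i(z^{i\leftarrow R})\ge1.$$

Let $\pi$ be the first term that holds for some $z_i\in C$, and let $e=\pi_i$. The term holds for all $z_i\in C_e$. Since $g$ is not constant as $z_i$ ranges over $C$, the pair $e$ is active. By the choice of $\pi$, we have $\mathrm{first}(z)=\pi$ for all $z_i\in C_e$. These values of $z_i$ contribute $\nu(C_e)/\nu(C_e)=1$ to the sum, which proves the claim.

Claim 1 gives $\mathbb E|\partial_ig(Z)|\le\mathbb E\,b_i(Z)$. By (2) and (3), $|H'(0)|\le\lambda H(0)$.

For $i\ne j$, define
$$b_{ij}(z)=b_i(z)b_j(z)+\sum_{R\in\{S,T\}}\Big(b_i(z)\,b_j(z^{i\leftarrow R})+b_j(z)\,b_i(z^{j\leftarrow R})\Big).$$

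**Claim 2.** Fix all entries except the $i$th and $j$th. If $\partial_i\partial_jg\ne0$, then the expectation of $b_{ij}$ over these two entries is at least 1.

Let $\pi$ be the first term that holds for some $(z_i,z_j)\in C\times C$. Put $e=\pi_i$ and $e'=\pi_j$. Then $C_e$ and $C_{e'}$ are nonempty, and $\mathrm{first}(z)=\pi$ on all of $C_e\times C_{e'}$. At least one of $e,e'$ is active, since otherwise $g=1$ on $C\times C$.

If both are active, the summand $b_ib_j$ contributes 1 on $C_e\times C_{e'}$.

Suppose that only $e$ is active. Then $C_{e'}=C$, so $b_i=1/\nu(C_e)$ on $C_e\times C$. Since $\partial_i\partial_jg\ne0$, there is $R\in\{S,T\}$ with $\partial_jg(z^{i\leftarrow R})\ne0$. The factor $b_j(z^{i\leftarrow R})$ does not depend on $z_i$. By Claim 1, its $\nu$-weighted sum over $z_j\in C$ is at least 1. Hence $b_i(z)b_j(z^{i\leftarrow R})$ contributes at least 1 on $C_e\times C$. The case where only $e'$ is active is symmetric. This proves the claim.

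The function $b_{ij}$ has five summands. Applying (3) twice to each of them gives $\sum_{i\ne j}b_{ij}(z)\le5\lambda^2g(z)$. Since $|\partial_i\partial_jg|\le2$, Claim 2 and (2) give $|H''(0)|\le10\lambda^2H(0)$. ∎

### A.4 Proof of Lemma 4.8

*The merge is well defined.* We use the notation of Definition 4.3. We have $h\ge s/(B+1)$ and $wh\le1$. Each of the $2n^2$ sets in step 2 is removed at most once, because it stays empty afterwards. The total mass removed is therefore at most $2n^2\mu=wh/2\le1/2$. So the final set $C$ is $\mu$-balanced, and it contains at least $h/2\ge2$ members of the class.

The merge replaces $\nu$ by $\nu_t=\nu+t(\mathbf 1_S-\mathbf 1_T)$, where $t\in\{-\nu(S),\nu(T)\}$ and $\mathbb Et=0$. Every $u$ in the interval $U=[-\nu(S),\nu(T)]$ satisfies
$$|u|\le2w=\frac{8n^2\mu}{h}\le\frac{88M^3\mu}{s}\le\frac\mu2. \tag{4}$$
Thus $C$ is $(\mu/2)$-balanced for $\nu_u$.

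The probability $\nu_u\{R:e\notin R\}$ depends on $u$ only if exactly one of $S,T$ contains $e$. In that case $C\setminus C_e$ is nonempty, so the probability is at least $\mu$ at $u=0$. By (4), every hazard under $\nu_u$ lies between one half of and twice its value under $\nu$.

*Discarding terms of large hazard.* Let $f(u)$ be the value $\mathrm{val}_N$ when $\nu$ is replaced by $\nu_u$. The distribution of $x_0,\dots,x_N$ does not depend on $u$. Condition on this sequence, let $J=\{i:(x_{i-1},x_i)=(x,y)\}$, and take the terms from Lemma 4.6. There are at most $((2^{4M}+1)M)^M\le2^{6M^2}$ of them.

Call a term *light* if its hazard under $\nu$ is at most $20M^2$. For $u\in U$, any other term has hazard at least $10M^2$ under $\nu_u$. By independence, it holds with probability at most $\exp(-10M^2)$. Let $H(u)$ be the probability that a light term holds, averaged over $x_0,\dots,x_N$. Since $2^{6M^2}\exp(-10M^2)\le\eta$,
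$$H(u)\le f(u)\le H(u)+\eta\qquad(u\in U). \tag{5}$$

*Applying smoothness.* Light terms have hazard at most $40M^2$ under $\nu_u$. Apply Lemma 4.7 to $\nu_u$ with balance $\mu/2$, and average over $x_0,\dots,x_N$. With $\lambda=320M^2/\mu$, this gives
$$|H'(u)|\le\lambda H(u),\qquad|H''(u)|\le10\lambda^2H(u)\qquad(u\in U).$$
By (4), $\lambda|u|\le28160M^5/s\le\delta\le1$. The first inequality therefore gives $H(u)\le\exp(\lambda|u|)H(0)\le3f$ on $U$. Taylor's theorem yields
$$|H(t)-H(0)|\le3\delta f,\qquad|H(t)-H(0)-tH'(0)|\le15\delta^2f.$$
Using $\mathbb Et=0$ and (5), we obtain $|\mathbb E\tilde f-f|\le15\delta^2f+\eta$ and $|\tilde f-f|\le3\delta f+\eta$. Finally,
$$\mathbb E\tilde f^{\,2}=f^2+2f\,\mathbb E(\tilde f-f)+\mathbb E(\tilde f-f)^2\le f^2+30\delta^2f^2+2\eta+18\delta^2f^2+2\eta^2,$$
which proves (1). ∎

### A.5 Proof of Theorem 4.5

*Running time.* Before each squaring, every $\nu_{xy}$ has support of size at most $K$. After it, the support has size at most $MK^2$, and rounding adds at most one relation. All weights have polynomially many bits. So the construction takes time polynomial in $M$.

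*Truncation.* If $\Pr(c,d)=0$, then $G$ has no path from $\{x_0\}\times I$ to $\{\star\}\times F$. Since $\widehat\kappa$ has a span, its value is 0 as well.

Otherwise $\Pr(c,d)\ge\rho\ge2^{-M}$. Put $f_0=\mathrm{val}_{2^{4M}}(\kappa_0)$. Lemma 3.5 with $j=2^{3M}$ gives
$$0\le\Pr(c,d)-f_0\le2^{-2M}\le\frac{\Pr(c,d)}{2M}. \tag{6}$$
In particular $f_0\ge2^{-M-1}$.

*Accumulated error.* We follow $\mathrm{val}_N(\kappa)$ through the construction, starting with $N=2^{4M}$ and halving $N$ at each squaring. Squaring does not change this value. Rounding changes each $\kappa(x)$ by at most $M^2K^22^{-B}$ in total variation. It therefore changes the value by at most $2^{4M}M^2K^22^{-10M}\le\eta$, and satisfies (1) with $\delta=0$.

Arrange the merges in a fixed schedule. For each iteration and each $(x,y)$, there is one slot for each $s=MK^2+1,\dots,K+1$, in decreasing order. In that slot, we merge if the support has size $s$, and do nothing otherwise. Conditionally on the past, the slot satisfies (1) with $\delta=M^6/s$.

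There are at most $2^M$ slots and roundings in total. The sum of $\delta^2$ over all of them is
$$\Lambda\le4M\cdot M^2\cdot M^{12}/K=4M^{-4}.$$
Let $\hat f=\mathrm{val}_1(\widehat\kappa)$. Iterating (1) gives
$$\mathbb E\hat f\ge(1-15\Lambda)f_0-2^M\eta,\qquad \mathbb E\hat f^{\,2}\le\exp(48\Lambda)\,(f_0^2+4\cdot2^M\eta).$$
Since $2^M\eta=2^{-4M}\le2^{2-2M}f_0^2$, it follows that
$$\mathbb E(\hat f-f_0)^2=\mathbb E\hat f^{\,2}-2f_0\,\mathbb E\hat f+f_0^2=O(M^{-4})\,f_0^2.$$
By Markov's inequality, $|\hat f-f_0|\le f_0/(2M)$ except with probability $O(M^{-2})$. Together with (6), this gives relative error at most $1/M\le\varepsilon$.

Implementing the coin of each merge with $2M$ fair bits adds at most $2^M2^{-2M}$ to the failure probability. The total is below $1/4$ for large $M$. ∎

### A.6 Proof of Corollary 5.1

(1) By Lemma 3.5 we may assume $\Pr^{\mathrm{pre}}(c,d)\ge\rho$. Let $c'$ be $c$ with each transition redirected to $\star$ with probability $\gamma=\varepsilon\rho^2/(3V)$. Let $d'$ extend $d$ by an accepting sink that can be entered whenever $F$ can, and that is initial if $I\cap F\ne\emptyset$.

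The old SCCs of $G$ are unchanged, and each new SCC uses only the sink as its automaton state. Hence $(c',d')$ is thin. Let $\tau$ be the length of the shortest prefix of the trace of $c$ in $L(d)$. By Lemma 3.5,
$$0\le\Pr\nolimits^{\mathrm{pre}}(c,d)-\Pr(c',d')\le\gamma\,\mathbb E[\tau;\,\tau<\infty]\le\gamma V/\rho=\varepsilon\rho/3.$$
Now apply Theorem 4.5 with error $\varepsilon/3$.

(2) An accepting run of a flat Büchi automaton eventually follows a single cycle that contains an accepting state. Call $(x,q)$ *safe* if $q$ lies on such a cycle and every finite word that the chain can emit from $x$ can be read from $q$ along that cycle. Safe pairs can be computed by graph reachability.

If the chain and a run reach a safe pair, the trace is accepted. Conversely, fix a time and a state on such a cycle, and follow the cycle from that time on. From any unsafe pair, this run gets stuck within $V$ steps with probability at least $\rho$. Almost surely it either gets stuck or reaches a safe pair. There are countably many choices of time and state. So, up to probability zero, acceptance is equivalent to some run reaching a safe pair.

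Relabel each transition $(x,a,y)$ of the chain by $(a,y)$. Let the automaton read $(a,y)$ as $a$, and let it also move to a fresh state whenever it can move to some $q$ with $(y,q)$ safe. Make the fresh state the only accepting one. This NFA is flat, so (1) applies.

(3) The conditional probability is the quotient of the probabilities of $L_1\cap L_2$ and of $L_2$. The synchronous product of two flat NFAs is flat, so both languages are intersections of a flat NFA and a DFA. Take the product of the chain with the DFA, keeping the labels. Redirect those terminating transitions on which the DFA rejects to a state that never terminates. Theorem 4.5 with error $\varepsilon/3$ now applies to the numerator and the denominator. Taking medians of independent runs makes each estimate correct with probability at least $7/8$. ∎

### A.7 Proof of Lemma 6.2

Let $p=\Pr(c,d)=1/(1+r)$. The NFA of $\mathrm{All}_\sigma$ accepts a trace exactly when every $w_i$ lies in $L(d)$. This has probability
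$$\sum_{j\ge1}\sigma(1-\sigma)^{j-1}p^j=\frac{\sigma p}{1-(1-\sigma)p}.$$
The odds are $(1-p)/(\sigma p)=r/\sigma$.

The NFA of $\mathrm{Two}$ rejects a trace exactly when there are at least two rounds and $w_1,w_2\notin L(d)$. This has probability $(1-p)^2/2=r^2/(2(1+r)^2)$. The odds are $r^2/(2(1+r)^2-r^2)=r^2/(r^2+4r+2)$. ∎

### A.8 Proof of Theorem 6.3

*Centring.* Add a new initial state to $c$. With probability $1/2$ it behaves like $x_0$. With probabilities $(1-\theta)/2$ and $\theta/2$ it emits a fresh letter $\mathsf{yes}$ or $\mathsf{no}$, respectively, and terminates. Add two states to $d$ so that it also accepts the one-letter word $\mathsf{yes}$.

With $\xi=\Pr(c,d)-\theta$, the new acceptance probability is $(1+\xi)/2$, and the odds are $r_0=(1-\xi)/(1+\xi)$. So $r_0\le1-2^{-k}$ in the first case of the theorem, and $r_0\ge1+2^{-k}$ in the second.

*Amplifying.* Apply $\mathrm{Two}$ followed by $\mathrm{All}_{1/7}$ a total of $12k$ times, with fresh letters for every operation. The odds satisfy $r_{i+1}=\varphi(r_i)$. The map $\varphi$ is increasing, and
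$$\varphi(r)-1=(r-1)\Big(1+\frac{r(2-r)}{r^2+4r+2}\Big).$$
On $[1/7,3/2]$, the second factor is at least $15/14$. Indeed, this is equivalent to $15r^2-24r+2\le0$, which holds at both endpoints and hence between them. In particular, $\varphi$ maps each of $[0,1/7]$ and $[3/2,\infty)$ into itself.

The sign of $r_i-1$ never changes, and $(15/14)^{11}>2$. Therefore $r_{11k}\le1/7$ in the first case and $r_{11k}\ge3/2$ in the second.

We also have $\tfrac72\varphi(r)\le(\tfrac72r)^2$. The remaining $k$ iterations thus give $r_{12k}\le2^{-2^k}\le2^{-2k}$ in the first case, while $r_{12k}\ge3/2$ in the second.

Finally, apply $\mathrm{All}_{2^{-k}}$. The odds $r$ become at most $2^{-k}$ in the first case and at least $2^k$ in the second. The acceptance probability $1/(1+r)$ is then as claimed. Each operation adds one state to the chain, two letters, and at most two states to the NFA. ∎

### A.9 Proof of Theorem 6.4

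(1) Deciding whether a Boolean formula has at least a given number of satisfying assignments is PP-complete [19]. This remains true for DNF formulas: use a parsimonious translation to CNF, negate, and recall that PP is closed under complement.

Let $\psi$ be a DNF formula in $v$ variables, and let $1\le s\le2^v$. Let $c$ emit $v$ fair bits and terminate. Let $d$ guess a conjunction of $\psi$ and check it. Put $\theta=(s-\tfrac12)2^{-v}$. If $\psi$ has at least $s$ satisfying assignments, then $\Pr(c,d)\ge\theta+2^{-v-1}$. Otherwise $\Pr(c,d)\le\theta-2^{-v-1}$. Apply Theorem 6.3 with $k=\max\{v+1,\lceil\log_2(1/\alpha)\rceil\}$.

(2) We move the chain of an instance $(c,d)$ of (1) into the automaton. Let $D$ be a common denominator of its probabilities, and let $m$ be the bit length of $D$. For each state $x$, divide $\{0,\dots,D-1\}$ into intervals of lengths $D\cdot P(x,a,y)$. To draw a transition, read an $m$-bit number and take the transition whose interval contains it. If the number is at least $D$, draw again.

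A deterministic automaton of polynomial size can find the interval, reading the most significant bit first. Besides the position, it remembers the bits read while they form a prefix of an endpoint, and afterwards only the interval.

Let $d'$ store the state of this automaton, the current state of $c$, and a state of $d$. After drawing $(x,a,y)$, it takes an $a$-transition of $d$. It accepts if $y=\star$ and the new state of $d$ lies in $F$. The simulation is exact, so $\Pr^{\mathrm{pre}}(\mathsf{coin},d')=\Pr(c,d)$.

An approximation with constant additive error below $1/2$ solves these gap problems for sufficiently small $\alpha$. Binary search on $s$ then counts the satisfying assignments of $\psi$, which is #P-hard. Finally, a randomised polynomial-time algorithm with an oracle in the polynomial hierarchy would place PP in a fixed level of the hierarchy. By Toda's theorem $\mathrm{PH}\subseteq\mathrm P^{\mathrm{PP}}$ [22], the hierarchy would collapse. ∎

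### A.10 Proof of Theorem 6.5

In *Hitting Set*, we are given nonempty sets $S_1,\dots,S_m\subseteq[v]$ and $t\in[v]$. The question is whether some set of at most $t$ elements meets every $S_j$. Cygan et al. [7] show that, under the strong exponential time hypothesis, for every $\gamma>0$ there is a constant bound on the sizes $|S_j|$ for which this problem cannot be solved in time $O(2^{(1-\gamma)v})$. Their reduction is deterministic, so it also applies to the randomised hypothesis. We may assume that $v\ge2$ and that $m$ is polynomial in $v$.

Let $c$ first emit $t$ letters $\mathsf{del}_i$, each with $i$ uniform in $[v]$. Then, for $j=1,\dots,m$, it emits $\mathsf{test}_i$ with $i$ uniform in $S_j$, after which it terminates. The NFA $d$ has initial states $1,\dots,v$ and an accepting sink. State $i$ loops on every letter except $\mathsf{del}_i$, and can move to the sink on $\mathsf{test}_i$.

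A trace is rejected exactly when every tested element has been deleted. So the rejection probability $z$ is 0 if there is no hitting set of size at most $t$. Otherwise $z\ge\sigma$, where $\sigma=v^{-(t+m)}$.

By §A.7, the pair $\mathrm{All}_\sigma(c,d)$ has acceptance probability
$$\frac{\sigma(1-z)}{z+\sigma(1-z)}.$$
This equals 1 in the first case and is at most $1/2$ in the second. Its NFA has $v+2$ states, so an algorithm as in the theorem would contradict the result of [7]. ∎
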